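# Degeneracy of the ground state of the $q$-oscillator evolution operator in discrete three-dimensional space-time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count eigenstates with eigenvalue one of the $q$-oscillator evolution operator without spectral parameters, in the Fock representation on an $N\times N$ torus. For every $0<q<1$ and every charge sector we give an explicit lower bound on their number, in terms of Hall–Littlewood polynomials at $t=-1$. For generic charges of size $L$ the bound grows at least as $L^{N(3N-1)/2}$, faster than the square root of the dimension of the sector. The proof uses three hidden actions of the symmetric group, which combine with a point reflection into a time reversal preserving all charges.

## Introduction

The $q$-oscillator solution of the tetrahedron equation [1, 2] defines a unitary evolution operator $U$ on a periodic two-dimensional lattice. Sergeev [3] observed that, without spectral parameters, the eigenvalue $U=1$ is degenerate, and called its eigenvectors ground states. He constructed two families of product states, one of them related to the discrete BKP equation. They give at most two eigenvectors in each charge sector. Further eigenvectors arise on applying integrals of motion, but the dimension of their span was not determined.

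The factors of these product states were later used as boundary vectors for quantum affine algebras [4, 5]. Spectral equations for $U$ were conjectured for a class of states in [6], and nested Bethe-type equations for arbitrary occupation numbers were presented in [7]. To our knowledge, no count of the ground states has been derived from these works.

In this paper we prove a lower bound on the number of linearly independent ground states in every charge sector (Statement 5). For generic charges of size $L$ there are at least $\mathrm{const}\cdot L^{N(3N-1)/2}$ of them, in a sector of dimension $O(L^{3N^2-2N})$ (Statement 6). No Bethe Ansatz or completeness hypothesis is used.

The underlying principle is known: the trace of a unitary time reversal bounds the number of states with $U=1$ [8, 9]. The obvious reversal here is a point reflection, but it permutes the charges and says nothing about a generic sector. Our main step is to correct it by hidden symmetries and to compute the resulting trace exactly.

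Section 1 defines the model and moves it to a convenient Cauchy surface. The symmetries and the time reversal are constructed in Section 2, and the ground states are counted in Section 3. The Appendix contains the quantum group computations.

## 1. Evolution operator

### 1.1. Oscillators and the $R$-matrix

Let $0<q<1$. The Fock space has an orthonormal basis $|n\rangle$, $n\ge0$, with
$$k|n\rangle=q^{n+1/2}|n\rangle,\qquad a^+|n\rangle=\sqrt{1-q^{2n+2}}\,|n+1\rangle,\qquad a^-=(a^+)^\dagger .$$
The $R$-matrix [1, 2, 3] is a unitary involution of three Fock spaces. It fixes the vacuum and commutes with $k_1k_2$ and $k_2k_3$. With $X'=RXR$ it satisfies
$$
\begin{aligned}
(k_2a_1^\pm)'&=k_3a_1^\pm+k_1a_2^\pm a_3^\mp,\\
(a_2^\pm)'&=a_1^\pm a_3^\pm-k_1k_3a_2^\pm,\\
(k_2a_3^\pm)'&=k_1a_3^\pm+k_3a_1^\mp a_2^\pm .
\end{aligned}\tag{1}
$$
It is symmetric under $1\leftrightarrow3$, and
$$R|n_1,n_2,n_3\rangle=\frac{\big((a_2^+)'\big)^{n_2}\big(q^{-1/2}(k_2a_1^+)'\big)^{n_1}\big(q^{-1/2}(k_2a_3^+)'\big)^{n_3}}{\sqrt{(q^2;q^2)_{n_1}(q^2;q^2)_{n_2}(q^2;q^2)_{n_3}}}\,|0,0,0\rangle .$$

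Two limits follow from this formula. As $q\to0$, $R$ tends to an orthogonal matrix with nonnegative entries, that is, to a permutation of the Fock basis. As $q\to1$, each $a^\pm$ is $O(\sqrt{1-q})$, so the terms of (1) bilinear in them drop out and $R\to(-1)^{n_2}$.

### 1.2. Lattice and charges

Place three oscillators at each site $(x,y)\in\mathbb Z_N^2$. The operator $U$ moves the first oscillator from $(x,y)$ to $(x+1,y)$, moves the third from $(x,y)$ to $(x,y+1)$, and then applies $R$ at every site. This is the operator of [3], with the signs of both coordinates reversed. It conserves the charges
$$J_y=\sum_x(n_1+n_2)_{x,y},\qquad K_x=\sum_y(n_2+n_3)_{x,y}.$$
Each sector $\mathcal H_{JK}$ is finite-dimensional. Our object is
$$D(J,K)=\dim\ker\,(U-1)|_{\mathcal H_{JK}} .$$

### 1.3. Another Cauchy surface

Draw the evolution as a network of gates $R$ at the points $(x,y,\tau)$, with $1\le x,y\le N$ and $\tau\in\mathbb Z$. Relabel the gates by $(x,y,z)$, where $z=\tau-x-y$.

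A wire of type 2 raises $z$ by one. A wire of type 1 or 3 preserves $z$, unless it closes around the torus, in which case it raises $z$ by $N$. Hence the wires leading from $z\le0$ to $z\ge1$ form a Cauchy surface. They make up three $N\times N$ arrays:

- $A_{yz}$, the wire of type 1 entering the gate $(1,y,z)$;
- $B_{xy}$, the wire of type 2 entering $(x,y,1)$;
- $C_{xz}$, the wire of type 3 entering $(x,1,z)$.

Let $G_z$ be the product over $x,y$ of the matrices $R$ acting on $(A_{yz},B_{xy},C_{xz})$, with $(x,y)$ applied before $(x+1,y)$ and $(x,y+1)$. Let $S$ relabel $z\to z-1$ modulo $N$. One time step on the new surface is
$$\widetilde U=SG_1,\qquad\text{so that}\qquad \widetilde U^{\,r}=S^rG_r\cdots G_1\quad(1\le r\le N).$$
If $W$ is the product of the finitely many gates with $\tau\ge1$, $z\le0$, then $WU=\widetilde UW$. Indeed, both sides are the product of all gates with $\tau\ge1$, $z\le1$. The operator $W$ is unitary and preserves $J,K$, so we may study $\widetilde U$.

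Denote occupation numbers by the names of the wires. There are now three sets of charges,
$$J_y=\sum_zA_{yz}+\sum_xB_{xy},\qquad K_x=\sum_zC_{xz}+\sum_yB_{xy},\qquad M_z=\sum_xC_{xz}-\sum_yA_{yz}.$$
The operator $\widetilde U$ sends $M$ to $(M_2,\dots,M_N,M_1)$. Let $r=r(M)$ be the least period of $M$ under this rotation. Summing over rotation classes $[M]$, we have
$$D(J,K)=\sum_{[M]}\dim\ker\,(\widetilde U^{\,r}-1)|_{\mathcal H_{JKM}} .\tag{2}$$

## 2. Hidden symmetries

### 2.1. Reflections

We use $U_q(\mathfrak{gl}_N)$ with generators $E_i,F_i,q^{h_i}$. Put $H_i=h_i-h_{i+1}$. The coproduct is
$$\Delta(X)=X\otimes q^{H_i/2}+q^{-H_i/2}\otimes X,\qquad X=E_i,F_i .$$
The irreducible module of highest weight $\lambda$ is $V_\lambda$, and $\lambda^*=(-\lambda_N,\dots,-\lambda_1)$.

An irreducible $U_q(\mathfrak{sl}_2)$-module has a standard basis $|m,n\rangle$, with $m+n$ fixed, in which
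$$H=m-n,\qquad F|m,n\rangle=\sqrt{[m][n+1]}\,|m-1,n+1\rangle,\qquad E=F^\dagger .$$
Here $[m]=(q^m-q^{-m})/(q-q^{-1})$. Put $s|m,n\rangle=|n,m\rangle$. By complete reducibility this defines an involution of every finite-dimensional module, commuting with all module maps. On a unitary module, $s$ on the space of weight $\ell\ge0$ is the unitary factor in the polar decomposition of $F^\ell$. It is therefore unitary and continuous in $q\in(0,1]$.

Let $s_i$ be this involution for the $i$-th copy of $\mathfrak{sl}_2$. It transposes the components $\omega_i,\omega_{i+1}$ of a weight $\omega$, and is the identity when they are equal.

**Statement 1.**

(a) *Each $s_i$ commutes with the plain flip $X\otimes Y\to Y\otimes X$ of two modules. Equivalently, $\Delta$ and $\Delta^{\rm op}$ give the same $s_i$.*

(b) *The $s_i$ generate an action of the symmetric group $\mathfrak S_N$. A permutation fixing a weight acts trivially on its weight space.*

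(c) *On a tensor product of irreducible $U_q(\mathfrak{sl}_2)$-modules, $s$ tends as $q\to0$ to a permutation of the product basis.*

The proof is in the Appendix. These operators lift the Lascoux–Schützenberger action on words [10], for which (a) is its compatibility with cyclic rotation. They were studied in [11], where the braid relations were conjectured for general Cartan type. They are also closely related to the dynamical Weyl group [12]. We write $w$ for the action of the longest permutation.

### 2.2. Three actions on the lattice

A pair of oscillators $(a,b)$ is a $U_q(\mathfrak{sl}_2)$-module, with the Fock basis as standard basis:
$$E=\frac{a^+b^-(k_ak_b)^{-1/2}}{q^{-1}-q},\qquad F=E^\dagger,\qquad q^H=k_a/k_b .$$
Using adjacent pairs, a row of $N$ oscillators becomes a $U_q(\mathfrak{gl}_N)$-module. A star will denote the same space with $E_i\leftrightarrow F_i$ and $h_i\to-h_i$. This operation reverses the order of tensor products.

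Define three actions by the following orders of tensor factors, where a dot marks the index acted upon:
$$
\begin{aligned}
x:&\quad C_{\bullet N}\otimes\cdots\otimes C_{\bullet1}\otimes B_{\bullet1}\otimes\cdots\otimes B_{\bullet N},\\
y:&\quad A_{\bullet N}\otimes\cdots\otimes A_{\bullet1}\otimes B_{1\bullet}\otimes\cdots\otimes B_{N\bullet},\\
z:&\quad C_{N\bullet}\otimes\cdots\otimes C_{1\bullet}\otimes A^*_{1\bullet}\otimes\cdots\otimes A^*_{N\bullet}.
\end{aligned}\tag{3}
$$
Their weights are $K$, $J$ and $M$ respectively.

We use quantum Howe duality [13]. The row and column actions on an $N\times N$ array commute when both orders are increasing or both are decreasing. The Fock space of the array is then $\bigoplus_\lambda V_\lambda\otimes V_\lambda$, summed over partitions with at most $N$ parts, and $|\lambda|$ is the total occupation number.

The orders (3) meet this condition on each array. So the three actions commute, and
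$$\mathcal H=\bigoplus_{\lambda,\mu,\nu}(V_\lambda\otimes V_\mu)_y\otimes(V_\nu\otimes V_\mu)_x\otimes(V_\nu\otimes V_{\lambda^*})_z ,\tag{4}$$
where $\lambda,\mu,\nu$ belong to $A,B,C$. We obtain three commuting unitary actions of $\mathfrak S_N$, with generators $s_i^x,s_i^y,s_i^z$.

Two gates sharing an oscillator $e$ satisfy
$$R_{eac}\,(a^+b^-k_d+k_ac^+d^-)\,R_{eac}=R_{ebd}\,(a^+b^-k_c+k_bc^+d^-)\,R_{ebd},\tag{5}$$
$$R_{aec}\,k_e(a^-b^+k_d+k_bc^+d^-)\,R_{aec}=R_{bed}\,k_e(a^-b^+k_c+k_ac^+d^-)\,R_{bed}.\tag{6}$$
Identities of this kind go back to [1], see also [5]. By (1), both sides of (5) equal
$$k_d\,e^+b^-c^+-k_ek_ck_d\,a^+b^-+k_e\,c^+d^-+k_c\,e^-a^+d^-,$$
and both sides of (6) equal
$$k_ck_d\,a^-b^++k_ak_d\,e^-b^+c^++k_ak_b\,c^+d^-+k_bk_c\,e^+a^-d^- .$$

Multiply (5) by $(k_ak_bk_ck_d)^{-1/2}$ and (6) by $(k_e^2k_ak_bk_ck_d)^{-1/2}$. These factors commute with the gates involved. The operators between the gates become, up to a common constant, the two coproducts of $E$, and taking adjoints gives the same for $F$. Thus:

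- $R_{ebd}R_{eac}$ intertwines the action on $(c,d)\otimes(a,b)$ with that on $(a,b)\otimes(c,d)$;
- $R_{bed}R_{aec}$ intertwines the action on $(c,d)\otimes(a,b)^*$ with that on $(a,b)^*\otimes(c,d)$.

**Statement 2.** *The operator $\widetilde U$ commutes with all $s_i^x$ and $s_i^y$. Moreover,*
$$\widetilde Us^z_{i+1}\widetilde U^{-1}=s^z_i\quad(1\le i\le N-2),\qquad \widetilde U^2s_1^z\widetilde U^{-2}=s^z_{N-1}.\tag{7}$$

*Proof.* In $G_1$, group the gates with $x=i,i+1$ into pairs, for $y=1,\dots,N$ in turn. The other gates commute with the $i$-th $\mathfrak{sl}_2$ of the $x$-action. By (5), the pairs carry the factor $C_{\bullet1}$ in (3) through $B_{\bullet1},\dots,B_{\bullet N}$ to the right end. By Statement 1(a), we may move it to the left end without changing $s_i^x$. Then $S$ restores the order (3). The case of $s_i^y$ follows by the symmetry $1\leftrightarrow3$.

The operator $G_1$ involves none of the oscillators on which $s^z_{i+1}$ acts. This gives the first relation in (7).

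Finally, write $G_2G_1$ as a product of pairs of gates sharing $B_{xy}$. By (6), the pair $(x,y)$ transposes the factors $C_{x\bullet}$ and $A^*_{y\bullet}$, which are adjacent when that pair is applied. So $G_2G_1$ exchanges the whole $C$-block with the whole $A^*$-block. It commutes with $s_1^z$ by Statement 1(a), and $S^2s_1^zS^{-2}=s^z_{N-1}$. ∎

### 2.3. Time reversal

Let $\Pi$ replace every index $j$ of the three arrays by $N+1-j$. Since $R^2=1$, we have $\Pi G_z\Pi=G_{N+1-z}^{-1}$. Also $\Pi S\Pi=S^{-1}$, and hence
$$\Pi\widetilde U\Pi=\widetilde U^{-1}.\tag{8}$$
On a single array, $\Pi$ exchanges $E_i$ with $F_{N-i}$ and $h_i$ with $h_{N+1-i}$. On the two arrays of each action (3), it also turns $\Delta$ into $\Delta^{\rm op}$. Statement 1(a) gives $\Pi s_i\Pi=s_{N-i}$, so $\Pi$ commutes with $w^x,w^y,w^z$. Put
$$\Theta=\Pi\,w^xw^yw^z .$$

**Statement 3.** *The operator $\Theta$ is a unitary involution preserving every $\mathcal H_{JKM}$. On this space, $\Theta\widetilde U^{\,r}\Theta=\widetilde U^{-r}$ with $r=r(M)$.*

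*Proof.* Both $\Pi$ and $w^xw^yw^z$ reverse the three lists of charges, which proves the first claim. By (8) and Statement 2, it remains to show that $w^z\widetilde U^{\,r}w^z=\widetilde U^{\,r}$ on $\mathcal H_{JKM}$.

Together with the Coxeter relations, (7) is the standard presentation of the extended affine Weyl group $\mathbb Z^N\rtimes\mathfrak S_N$. Thus $\widetilde U=\gamma t_1$, where $\gamma$ is the cycle $j\mapsto j-1$, and the translations $t_1,\dots,t_N$ commute, preserve $M$, and are permuted by $\mathfrak S_N$. Therefore
$$\widetilde U^{\,r}=\gamma^rt_1\cdots t_r,\qquad w^z\widetilde U^{\,r}w^z=\gamma^{-r}t_{N-r+1}\cdots t_N .$$
By Statement 1(b), on $\mathcal H_{JKM}$ we have $\gamma^r=1$, and $t_i=t_j$ whenever $M_i=M_j$. The first $r$ entries of $M$ equal the last $r$ entries, so the two expressions agree. ∎

## 3. Ground states of the evolution operator

### 3.1. Trace of the time reversal

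Let $\chi_\lambda(u_1,\dots,u_N)$ be the character of $V_\lambda$. Put $\delta=(N-1,\dots,0)$ and $\mathrm{Alt}_\omega=\det(u_i^{\omega_j})$. For dominant $\omega\in\mathbb Z^N$, the Hall–Littlewood polynomial at $t=-1$ is [14]
$$P_\omega=\frac1{\mathrm{Alt}_\delta}\sum_{\sigma\in\mathfrak S_N}\operatorname{sgn}(\sigma)\,\sigma\Big(u^{\omega+\delta}\prod_{\omega_i>\omega_j}(1+u_j/u_i)\Big).\tag{9}$$
One has $\chi_\kappa=\sum_\omega\mathcal K_{\kappa\omega}(-1)P_\omega$, where $\mathcal K_{\kappa\omega}(t)$ are the Kostka–Foulkes polynomials. Define
$$f(\lambda,\mu;\omega)=\big|\text{coefficient of }P_\omega\text{ in }\chi_\lambda\chi_\mu\big| ,$$
and extend $f$ symmetrically to non-dominant $\omega$.

We need one combinatorial result. Put $\epsilon_\lambda=(-1)^{\sum_i(i-1)\lambda_i}$, and compose evacuation with the Lascoux–Schützenberger action of the longest permutation. Chmutov, Frieden, Kim, Lewis and Yudovina [15, Theorem 4.7] proved that the number of semistandard tableaux of shape $\kappa$ and dominant content $\omega$ fixed by this map is
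$$\epsilon_\kappa\epsilon_\omega\,\mathcal K_{\kappa\omega}(-1).\tag{10}$$
Weights with negative entries are covered by tensoring with a power of the determinant.

**Statement 4.** *For all $0<q\le1$, the trace of $\Theta$ on the $(\lambda,\mu,\nu)$-summand of $\mathcal H_{JKM}$ in (4) equals*
$$f(\lambda,\mu;J)\,f(\nu,\mu;K)\,f(\nu,\lambda^*;M).$$

*Proof.* Let $\xi$ be the involution of $V_\lambda$ that exchanges $E_i$ with $F_{N-i}$ and agrees with $w$ on the highest vector. At $q=1$, the antidiagonal permutation matrix $\rho$ acts on $V_\lambda$ as $\epsilon_\lambda\xi$. To see the sign, follow the highest vector along a reduced word: the transposition of the entries $\lambda_i,\lambda_j$ with $i<j$ contributes $(-1)^{\lambda_j}$.

By Schur's lemma, $\Pi=\pm\,\xi\otimes\xi$ on the summand $V_\lambda\otimes V_\lambda$ of an array. The sign is continuous in $q$. It is $+$, because at $q=1$ we have $\Pi=\rho\otimes\rho$. Starring does not change $\xi$. So $\Theta$ acts on each of the three factors in (4) as the involution
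$$\theta=(\xi\otimes\xi)\,w .$$
It suffices to show that $\theta$ has trace $f(\lambda,\mu;\omega)$ on the weight space $(V_\lambda\otimes V_\mu)[\omega]$. Since $\theta$ commutes with $\mathfrak S_N$, we may take $\omega$ dominant. The trace of a continuous family of involutions is constant, so we can evaluate it at either end of the range of $q$.

First let $q\to0$. The rescaling $F_i\to q^{H_i/4}F_iq^{H_i/4}$, $E_i\to q^{-H_i/4}E_iq^{-H_i/4}$ turns $\Delta^{\rm op}$ into Kashiwara's coproduct and changes neither $s_i$ nor $\xi$. On each weight space, $s_i$ is then a power of a Kashiwara operator. It preserves crystal lattices and induces the Lascoux–Schützenberger reflection on crystal bases [16]. The map $\xi$ permutes the canonical basis and induces evacuation [17].

Consequently, the trace of $\theta$ counts fixed points in a crystal, and is nonnegative. For the same reason, the trace of $\xi w$ on $V_\kappa[\omega]$ is (10).

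Now let $q=1$. On a component $V_\kappa\subset V_\lambda\otimes V_\mu$ we have $\xi\otimes\xi=\epsilon_\lambda\epsilon_\mu\rho=\epsilon_\lambda\epsilon_\mu\epsilon_\kappa\xi$. The trace of $\theta$ is therefore
$$\epsilon_\lambda\epsilon_\mu\epsilon_\omega\sum_\kappa c^\kappa_{\lambda\mu}\,\mathcal K_{\kappa\omega}(-1),$$
where $c^\kappa_{\lambda\mu}$ are the tensor product multiplicities. Up to sign, this is the coefficient of $P_\omega$ in $\chi_\lambda\chi_\mu$. Being nonnegative, it equals $f(\lambda,\mu;\omega)$. ∎

### 3.2. The number of ground states

Define the finite sum
$$I(J,K,M)=\sum_{\substack{\lambda,\mu,\nu\\ N|\mu|\ \text{even}}}f(\lambda,\mu;J)\,f(\nu,\mu;K)\,f(\nu,\lambda^*;M)$$
over partitions with at most $N$ parts.

**Statement 5.** *For every $N$, every $0<q<1$ and all charges $J,K$,*
$$\boxed{\;D(J,K)\ \ge\sum_{[M]:\ N/r(M)\ \mathrm{odd}}I(J,K,M)\;+\sum_{[M]:\ N/r(M)\ \mathrm{even}}\Big\lceil\tfrac12I(J,K,M)\Big\rceil .\;}\tag{11}$$

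*Proof.* By Statement 3, $\Theta$ and $\Theta\widetilde U^{\,r}$ are involutions of $\mathcal H_{JKM}$. If this space has dimension $h$, their fixed spaces have dimensions $(h+\operatorname{tr}\Theta)/2$ and $(h+\operatorname{tr}\Theta\widetilde U^{\,r})/2$. A vector fixed by both is fixed by $\widetilde U^{\,r}$. Hence
$$\dim\ker(\widetilde U^{\,r}-1)\ \ge\ \tfrac12\big(\operatorname{tr}\Theta+\operatorname{tr}\Theta\widetilde U^{\,r}\big).\tag{12}$$
Both traces are independent of $q$. As $q\to0$, the operator $\Theta\widetilde U^{\,r}$ tends to a permutation matrix, by Section 1.1 and Statement 1(c). Its trace is thus nonnegative, and in every sector
$$\dim\ker(\widetilde U^{\,r}-1)\ \ge\ \tfrac12\operatorname{tr}\Theta .\tag{13}$$

If $N/r$ is even, then $N$ is even, and $\operatorname{tr}\Theta=I$ by Statement 4. We use (13).

If $N=r+2jr$, then $\Theta\widetilde U^N=\widetilde U^{-jr}(\Theta\widetilde U^{\,r})\widetilde U^{jr}$, so we may replace $r$ by $N$ in the second trace of (12). At $q=1$ we have $\widetilde U^N=G_N\cdots G_1=(-1)^{N|\mu|}$. By Statement 4, the right side of (12) is then exactly $I$.

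Substitution in (2) completes the proof. ∎

For $N=1$, the bound is $\lfloor\min(J,K)/2\rfloor+1$. This is the exact multiplicity, as the limit $R\to(-1)^{n_2}$ shows.

For $N=2$, $f(\lambda,\mu;\omega)$ is the parity of $\dim(V_\lambda\otimes V_\mu)[\omega]$. Take $J=K=(1,1)$, a sector of dimension 34 in which the product states of [3] give one vector. For $M=(0,0),(1,-1),(2,-2)$ we find $I=6,2,1$, so $D\ge3+2+1=6$.

### 3.3. Large charges

**Statement 6.** *Fix $N$ and $\varepsilon>0$. Suppose that all charges $J_y,K_x$ are at most $L$, that any two of $0,J_1,\dots,J_N$ differ by at least $\varepsilon L$, and that the same holds for $K$. Then for all sufficiently large $L$,*
$$D(J,K)\ \ge\ c\,L^{N(3N-1)/2},$$
*where $c>0$ and the threshold for $L$ depend only on $N$ and $\varepsilon$.*

For comparison, $\dim\mathcal H_{JK}\le(L+1)^{3N^2-2N}$, because the charges determine $2N$ of the occupation numbers. So $D$ exceeds the square root of the dimension by a factor of order at least $L^{N/2}$.

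*Proof.* Put $p=N(N-1)/2$. Positive constants $c_i$ below depend only on $N,\varepsilon$. By (2), (13) and Statement 4,
$$2D(J,K)\ \ge\sum_{\lambda,\mu,\nu}f(\lambda,\mu;J)\,f(\nu,\mu;K)\sum_{M\ \mathrm{dominant}}f(\nu,\lambda^*;M).\tag{14}$$
All terms are nonnegative, so we may keep only some of them. We may also assume that $J$ and $K$ are decreasing.

Take $\mu=2\kappa+\delta$, where $\kappa$ is a partition with $\kappa_1\le\varepsilon L/4$. Weyl's formula gives $\chi_\mu(u)=\chi_\delta(u)\chi_\kappa(u^2)$, where $\chi_\delta=\prod_{i<j}(u_i+u_j)$. If $m_\kappa(\eta)$ are the weight multiplicities of $V_\kappa$, it follows that
$$\chi_\lambda\chi_\mu=\sum_\eta m_\kappa(\eta)\,\chi_\delta\,\frac{\mathrm{Alt}_{\lambda+\delta+2\eta}}{\mathrm{Alt}_\delta}.$$
For strictly decreasing $\omega$, formula (9) reads $P_\omega=\chi_\delta\,\mathrm{Alt}_\omega/\mathrm{Alt}_\delta$.

For a weight $\eta_0$ of $V_\kappa$, choose $\lambda=J-2\eta_0-\delta$. The entries of $\lambda+\delta$ are positive and decrease by steps of at least $\varepsilon L/2$. So $\lambda$ is a partition, and $\dim V_\lambda\ge c_1L^p$ by Weyl's dimension formula.

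The vector $\lambda+\delta+2\eta=J+2(\eta-\eta_0)$ differs from $J$ by at most $\varepsilon L/2$ in each entry. It is therefore a permutation of $J$ only if $\eta=\eta_0$. Hence $f(\lambda,\mu;J)=m_\kappa(\eta_0)$, and summing over these $\lambda$ gives
$$\sum_\lambda f(\lambda,\mu;J)=\dim V_\kappa .$$
The same argument applies to $\nu$ and $K$.

To bound the last sum in (14), expand $\chi_\nu\chi_{\lambda^*}$ in the $P_M$ and set all $u_i=1$. The weights $M$ that occur have entries in $[-L,L]$. By (9), each $P_M$ is a signed sum of at most $2^p$ irreducible characters with highest weights of size $O(L)$. So $|P_M(1,\dots,1)|\le c_2L^p$, and
$$\sum_{M\ \mathrm{dominant}}f(\nu,\lambda^*;M)\ \ge\ \frac{\dim V_\nu\,\dim V_\lambda}{c_2L^p}\ \ge\ c_3L^p .$$

Finally, for large $L$ there are at least $c_4L^N$ admissible partitions $\kappa$ whose successive differences are of order $L$. Each has $\dim V_\kappa\ge c_5L^p$. Thus
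$$2D(J,K)\ \ge\ c_3L^p\sum_\kappa(\dim V_\kappa)^2\ \ge\ c_6L^{N+3p},$$
and $N+3p=N(3N-1)/2$. ∎

### 3.4. Large lattices

For the thermodynamic limit, the reflection $\Pi$ alone suffices. Let $\mathcal H_n$ be the sum of the sectors with $|J|+|K|=n$, and let $D_n$ be the number of ground states in it. The argument for (13), applied to (8), gives $D_n\ge\frac12\operatorname{tr}_{\mathcal H_n}\Pi$.

Put $Z(\zeta)=(1-\zeta)^{-2}(1-\zeta^2)^{-1}$. Counting all configurations, and then the centrally symmetric ones, gives for even $n$
$$\dim\mathcal H_n=[\zeta^n]\,Z^{N^2},\qquad \operatorname{tr}_{\mathcal H_n}\Pi\ \ge\ [\zeta^{n/2}]\,Z^{\lfloor N^2/2\rfloor}.$$
Fix $\alpha>0$, take $n=2\lfloor\alpha N^2\rfloor$, and let $\mathcal S=\min_{0<\zeta<1}\big(\log Z(\zeta)-2\alpha\log\zeta\big)$. The standard saddle point estimate for large powers yields
$$\log\dim\mathcal H_n=\mathcal SN^2+o(N^2),\qquad \log D_n\ \ge\ \tfrac12\mathcal SN^2-o(N^2).$$
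The ground states thus carry at least half of the total entropy per site.

## 4. Conclusion

In the Fock representation, the degeneracy observed in [3] obeys the explicit bound (11), uniformly in $q$. It grows at least as $L^{N(3N-1)/2}$ in generic sectors, and exponentially in the area of the lattice at fixed density. The states counted come from the common fixed vectors of $\Theta$ and $\Theta\widetilde U^{\,r}$.

The result is a lower bound, and it is not always attained. For $N=3$, $J=(1,1,1)$, $K=0$ and $M=(0,-1,-2)$, the operator $\widetilde U^3$ is the identity on a three-dimensional space, while $I=1$. We have not proved that the exponent in Statement 6 is exact for generic $q$. Nor have we decided whether the states counted here are generated from the product states of [3] by the integrals of motion. The modular representation is not treated.

## Appendix A. Proof of Statement 1

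### A.1. The flip and the crystal limit

Let $V^{(\ell)}$ be the irreducible $U_q(\mathfrak{sl}_2)$-module of dimension $\ell+1$. In $V^{(\ell)}\otimes V^{(1)}$, for $m+n=\ell+1$, put
$$v_+=|m-1,n\rangle\otimes|1,0\rangle,\qquad v_-=|m,n-1\rangle\otimes|0,1\rangle .$$
Applying $\Delta(F)$ shows that the standard bases of the two components are
$$
\phi_{mn}=\frac{q^{n/2}\sqrt{[m]}\,v_++q^{-m/2}\sqrt{[n]}\,v_-}{\sqrt{[m+n]}},\qquad
\psi_{mn}=\frac{q^{-m/2}\sqrt{[n]}\,v_+-q^{n/2}\sqrt{[m]}\,v_-}{\sqrt{[m+n]}},
$$
with $m,n\ge1$ for $\psi$. Thus $s\phi_{mn}=\phi_{nm}$ and $s\psi_{mn}=\psi_{nm}$.

The bases $\tilde\phi,\tilde\psi$ for $\Delta^{\rm op}$ are obtained by $q\to q^{-1}$. The transition coefficients are
$$\langle\phi,\tilde\phi\rangle=\langle\psi,\tilde\psi\rangle=\frac{[m]+[n]}{[m+n]},\qquad
\langle\phi,\tilde\psi\rangle=-\langle\psi,\tilde\phi\rangle=\big(q^{\frac{m+n}2}-q^{-\frac{m+n}2}\big)\frac{\sqrt{[m][n]}}{[m+n]} .$$
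They are symmetric in $m,n$, so both coproducts give the same $s$. This proves (a) for $Y=V^{(1)}$ and any $X$. Rotating one factor at a time proves it for $Y=(V^{(1)})^{\otimes j}$. Every irreducible module embeds in such a power, and (a) follows.

As $q\to0$, we have $\psi_{mn}\to v_+$ and $\phi_{mn}\to v_-$ for $n\ge1$, while $\phi_{m0}=v_+$. By induction, the standard bases of the components of $(V^{(1)})^{\otimes j}$ tend to the product basis. Hence $s$ tends to a permutation of that basis. Embedding each $V^{(\ell)}$ as the top component of $(V^{(1)})^{\otimes\ell}$ gives (c).

### A.2. The braid relation

Distant reflections commute. It therefore suffices to prove that $T=(s_1s_2)^3$ is the identity on each $U_q(\mathfrak{gl}_3)$-module $V_{(m,n,0)}$. We take $q<1$, since $q=1$ follows by continuity, and use induction on $n$. For $n=0$, the $s_i$ simply permute the occupation numbers of three oscillators.

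For $n\ge1$, consider
$$V_{(m,0,0)}\otimes V_{(n,0,0)}=\bigoplus_{j=0}^nV_{(m+n-j,\,j,\,0)} .$$
By induction, the image $Y$ of $T-1$ lies in the summand $V_{(m,n,0)}$. The operator $T$ commutes with module maps, and by (a) with flips. So $Y$ is invariant under both universal $R$-matrices $\mathcal R_{12}$ and $\mathcal R_{21}$.

We use two standard facts [18], with $\bar q$ equal to $q$ or $q^{-1}$ according to convention.

- Each of $\mathcal R_{12},\mathcal R_{21}$ is triangular, with eigenvalues $\bar q^{\,(\eta,\eta')}$, where $\eta,\eta'$ are weights of the two factors. Here all these exponents are nonnegative.
- On $V_\kappa\subset V_\lambda\otimes V_\mu$, the product $\mathcal R_{21}\mathcal R_{12}$ equals $\bar q^{\,c(\kappa)-c(\lambda)-c(\mu)}$, where $c(\lambda)=\sum_i\lambda_i(\lambda_i+4-2i)$. On $V_{(m,n,0)}$ this is $\bar q^{\,-2n}$.

Thus $\det(\mathcal R_{21}\mathcal R_{12}|_Y)=\bar q^{\,-2n\dim Y}$ is a nonnegative power of $\bar q$. This forces $Y=0$.

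Finally, the stabilizer of a weight is generated by transpositions. Each is conjugate to some $s_i$ acting on a weight space with $\omega_i=\omega_{i+1}$, where $s_i=1$. This completes the proof of (b). ∎
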